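\documentclass[12pt,leqno,a4paper]{amsart}
\title{Kulikov models of simple toric degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\conv}{conv}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}

\begin{document}

\begin{abstract}
We prove that a simple toric degeneration of Calabi--Yau varieties of any dimension with smooth generic fiber admits, after a finite base change, a projective crepant resolution that is semistable. The dual complex of the resulting Kulikov model is a unimodular triangulation of the dilated dual intersection complex. We also show that the simplicity hypothesis cannot be omitted.
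\end{abstract}

\maketitle

\section*{Introduction}

A \emph{Kulikov model} of a degeneration of Calabi--Yau manifolds is a model whose total space is regular, whose central fiber is a reduced simple normal crossing divisor, and whose canonical class is numerically trivial. For K3 surfaces such a model exists after a finite base change, by the theorem of Kulikov and Persson--Pinkham \cite{Ku,PP}. In higher dimensions the minimal model program only provides models with singularities (see \cite{NX}), and a Kulikov model need not exist.

The question is of particular interest for the \emph{toric degenerations} of Gross and Siebert \cite{GS1}. Their central fibers are unions of toric varieties, and they are log smooth outside a subset of codimension two. The \emph{simple} ones form the basic class of the theory. They are reconstructed from integral affine data \cite{GS3}, and mirror symmetry acts on them by a discrete Legendre transform. The later intrinsic mirror construction \cite{GS4}, however, starts from a degeneration that is log smooth everywhere. To compare the two theories, one wants to remove the log singularities of a toric degeneration without changing its canonical class or its generic fiber.

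This has been done in special cases. Yamamoto \cite{Y} constructed minimal snc models for the Batyrev--Borisov degenerations of \cite{G}, under suitable hypotheses on the ambient toric variety. Goncharov \cite{Go} constructed log smooth resolutions for K3 surfaces, and for threefolds satisfying an additional assumption (\cite{Go}, Assumption 6.1). In dimension at least four he sketched a construction that depends on a further assumption and on a combinatorial conjecture (\cite{Go}, Assumption 6.2 and Conjecture 6.21). Bai and Haney \cite{BH} take the existence of a log smooth minimal resolution as a hypothesis in their work on homological mirror symmetry. They also record Siebert's expectation that such a resolution exists in dimension three.

In this article we show that, if a base change is allowed, the problem has a positive answer in all dimensions: \emph{a simple toric degeneration with smooth generic fiber has, after a finite base change, a projective crepant resolution that is a Kulikov model} (Theorem \ref{main} and Corollary \ref{simple}). As is customary, the components of the central fiber are assumed to be normal. Smoothness of the generic fiber is clearly necessary, and it is automatic in dimension at most three. We make no claim about resolutions without base change, or about the comparison of the two mirror families.

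We start from the toric local models of \cite{GS2} (\S 1). They are given by cones over Cayley polytopes, built from a cell $\tau$ of the dual intersection complex and its monodromy polytopes $\Delta_{\tau,i}$. As in \cite{Go}, we subdivide these cones by means of a piecewise linear function on the dual intersection complex. The difficulty is that a base change dilates $\tau$ but not the $\Delta_{\tau,i}$, so the theorem of Knudsen, Mumford and Waterman \cite{KKMS} does not give a unimodular subdivision of the cones. We prove a version of that theorem in which the $\Delta_{\tau,i}$ stay fixed (\S 2, Theorem \ref{split theorem}). The proof uses a barycentric subdivision in which each barycenter is replaced by a small copy of $\sum_i\Delta_{\tau,i}$, followed by a perturbation by functions with integral slopes. The resulting function defines an ideal whose normalized blowing-up is the Kulikov model (\S 3). In the last section we use the stringy Euler number to find a non-simple toric degeneration of smooth quintic threefolds for which the conclusion fails (Proposition \ref{example}).

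\section{Local description of toric degenerations}

\subsection{}\label{setting}
Let $R=\CC[[t]]$ and let $X\to\Spec R$ be a toric degeneration of relative dimension $n$ (\cite{GS1}, Definition 4.1). Thus $X$ is a normal algebraic space, proper and flat over $R$. The central fiber $X_0$ is reduced and Gorenstein, and is a union of toric varieties glued in pairs along all their toric divisors. The morphism is log smooth, for the log structure given by $X_0$, outside a closed subset of relative codimension at least two that contains no toric stratum. We always assume that the components of $X_0$ are normal. The divisor $K_X$ is Cartier and is trivial on each component of $X_0$.

Let $(B,\cP)$ be the dual intersection complex. It is a finite complex of lattice polytopes glued along faces, and each cell is embedded in $B$. A cell $\tau$ corresponds to a toric stratum $X_\tau$ of codimension $\dim\tau$ in $X_0$, with open orbit $X_\tau^\circ$. The components containing $X_\tau$ are the $X_v$, where $v$ runs over the vertices of $\tau$. At a log smooth point of $X_\tau^\circ$, the Cartier divisors supported on $X_0$ are the divisors
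\[
D(m)=\sum_v m(v)X_v,
\]
where $m$ is an integral affine function on $\tau$. We write $X^{(c)}$ for the base change of $X$ by $t=s^c$. It is a toric degeneration whose dual intersection complex is the dilation $(cB,c\cP)$.

All polytopes and piecewise linear (PL) functions below are rational. For a polytope $F$, we denote by $\Lambda_F$ the lattice of all integral vectors parallel to $F$.

\subsection{}\label{system}
Let $\Delta\subset\Lambda_\tau\otimes\RR$ be a polytope whose normal fan is refined by that of $\tau$. A face $\omega$ of $\tau$ determines a face $\Delta^\omega$ of $\Delta$: a linear form that is maximal on $\tau$ exactly along $\omega$ is maximal on $\Delta$ exactly along $\Delta^\omega$. The face $\Delta^\omega$ is parallel to $\omega$, and $(\Delta^\omega)^{\omega'}=\Delta^{\omega'}$ for $\omega'\subset\omega$.

A \emph{standard system} on $\cP$ assigns to each cell $\tau$ a possibly empty list of lattice simplices $\Delta_{\tau,1},\dots,\Delta_{\tau,p}\subset\Lambda_\tau\otimes\RR$ of positive dimension, subject to the following conditions.
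\begin{enumerate}[\rm (S1)]
\item The edge vectors issuing from one vertex of each $\Delta_{\tau,i}$ together form a part of a basis of $\Lambda_\tau$.
\item The normal fan of $\tau$ refines that of each $\Delta_{\tau,i}$.
\item For a face $\omega$ of $\tau$, each $\Delta_{\tau,i}^\omega$ is either a point or a translate of some $\Delta_{\omega,j}$.
\end{enumerate}
We put $\Delta_\tau=\sum_i\Delta_{\tau,i}$, which is a point if the list is empty. By (S1), $\Delta_\tau$ is a product of unimodular simplices, and for each face $E$ the lattice $\Lambda_E$ is generated by the edges of $E$. By (S1) and (S3), $\Delta_\tau^\omega$ is a translate of the product of some of the factors of $\Delta_\omega$.

\subsection{}\label{models}
Take a vertex of $\tau$ as the origin, and let $I\subset\{1,\dots,p\}$. In the lattice $\Lambda_\tau\oplus\ZZ e_0\oplus\bigoplus_{i\in I}\ZZ e_i$ we consider the cone $K_{\tau,I}$ generated by
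\[
\tau\times\{e_0\}\quad\text{and}\quad\Delta_{\tau,i}\times\{e_i\}\quad(i\in I).
\]
We multiply the associated affine toric variety by $\mathbb A^{n-\dim\tau-|I|}$, and map the product to $\mathbb A^1$ by the monomial $t=z^{e_0^*}$. Let $Y_{\tau,I}$ be its base change to $R$. The components $Y_v$ of the central fiber correspond to the vertices $v$ of $\tau$.

We say that $X$ has \emph{standard local models} if there is a standard system with the following property. For each closed point $x\in X_\tau^\circ$ there is a subset $I$ such that $(X,x)$ and $(Y_{\tau,I},0)$ have a common \'etale neighborhood over $R$, on which $X_v$ corresponds to $Y_v$ for every $v$.

The next proposition is essentially contained in \cite{GS2}. Its proof follows that of \cite{GS2}, Corollary 2.18, which treats the degenerations constructed in \cite{GS3}.

\begin{proposition}\label{local}
Assume that $(B,\cP)$ is simple in the sense of \emph{\cite{GS1}, Definition 1.60}. If the generic fiber of $X$ is smooth, or if $n\leqslant3$, then $X$ has standard local models.
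\end{proposition}

\begin{proof}
The complex $(B,\cP)$ is positive, since it comes from a degeneration. Let $Z\subset X_0$ be the minimal singular locus of the log structure of $X_0$. We use the following results of Gross and Siebert.
\begin{enumerate}[\rm (a)]
\item (\cite{GS1}, \S1.5 and Theorem 5.4; see also the notational summary of \cite{GS2}.) For a cell $\rho\supset\tau$ of dimension $n-1$ and a vertex $v$ of $\tau$, the monodromy vectors define a polytope $\conv\{m^\rho_{vv'}\mid v'\text{ a vertex of }\tau\}$. Its normal fan is refined by that of $\tau$, and $m^\rho_{vv'}$ is the vertex corresponding to $v'$. Let $\Delta_{\tau,1},\dots,\Delta_{\tau,p}$ be the distinct polytopes of positive dimension obtained as $\rho$ varies. Then $Z\cap X_\tau^\circ$ is a union of hypersurfaces $Z_1,\dots,Z_p$, with Newton polytopes $\check\Delta_{\tau,i}$ of positive dimension. Both $\conv\bigcup_i\Delta_{\tau,i}\times\{e_i\}$ and $\conv\bigcup_i\check\Delta_{\tau,i}\times\{e_i\}$ are simplices whose only lattice points are their vertices.
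\item (\cite{GS2}, Theorem 2.6 and its proof.) At $x\in X_\tau^\circ$, the log space $X_0$ is \'etale locally the central fiber of $Y_{\tau,I}$, where $I=\{i\mid x\in Z_i\}$.
\item (\cite{GS2}, Definition 2.7 and Corollary 2.17.) A flat log deformation of $X_0$ over $R/t^k$ is called \emph{divisorial} if it is log smooth outside $Z$ and is \'etale locally the deformation $Y_{\tau,I}\otimes R/t^k$ of the model in (b). If a deformation is divisorial outside the intersection of $Z$ with the strata of codimension two, then it is divisorial everywhere.
\end{enumerate}
Conditions (S2) and (S3) follow from the description in (a).

We check that $X\otimes R/t^k$ is divisorial. Along the open strata of codimension zero, $X$ is smooth over $R$. Let $\omega$ be an edge of length $l$. At a point of $X_\omega^\circ$ the fiber $X_0$ has a double normal crossing, so $X$ has a local equation $xy=t^lf(z,t)$, where $f(z,0)$ is the function that describes the log structure. By (a), this function is a unit or defines a smooth divisor. Hence the equation can be written as $xy=t^l$ or $xy=t^lw$, and these are the models $Y_{\omega,I}$.

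Thus, outside $Z$, log smoothness can fail only on a closed set $W$ that lies in the strata of codimension at least two and contains no stratum. Such a set has codimension at least three in $X_0$. Let $V$ be an affine \'etale chart of $X_0\setminus Z$. It is Cohen--Macaulay and its log tangent sheaf $\Theta$ is locally free, so $H^1(V\setminus W,\Theta)=0$. Therefore $X\otimes R/t^k$ agrees over $V\setminus W$ with the log smooth lifting of $V$. They agree over $V$ because both are Cohen--Macaulay. Now (c) applies.

It follows that, for every $k$, the local rings of $(X,x)$ and $(Y_{\tau,I},0)$ are isomorphic over $R$ modulo the $k$-th powers of their maximal ideals, compatibly with the components. For each $k$ these isomorphisms form a torsor under an algebraic group. The images of the torsors of higher order form a decreasing sequence of non-empty closed subsets, which stabilizes. Hence the completed local rings are isomorphic. Artin approximation (\cite{A}, Corollary 2.6) gives the common \'etale neighborhood.

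It remains to prove (S1), which says that the face $K_+$ of $K_{\tau,\{1,\dots,p\}}$ generated by the $\Delta_{\tau,i}\times\{e_i\}$ is a smooth cone. The $\check\Delta_{\tau,i}$ have linearly independent directions. After an isogeny of the torus $X_\tau^\circ$, the equations of the $Z_i$ therefore involve disjoint sets of variables, so the $Z_i$ have a common point. In the local model at this point, the orbit closure of $K_+$ passes through the origin and is not contained in the central fiber. If the generic fiber of $X$ is smooth, then $K_+$ must be smooth. In any case $\dim K_+\leqslant\dim\tau+p\leqslant n$. For $n\leqslant3$, it is thus the cone over a simplex of dimension at most two with no lattice points other than its vertices, and such a cone is smooth.
\end{proof}

\begin{remark}\label{quintic}
Standard local models also occur without simplicity. For a general quintic form $f$, the family $x_0\cdots x_4+tf=0$ has local equations $x_1\cdots x_r=t$ and $x_1\cdots x_r=tw$. It has standard local models, with $\Delta_\tau$ a translate of $\tau$ if $\dim\tau=1,2$ and a point otherwise.
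\end{remark}

\section{Split subdivisions}

In this section $(B,\cP)$ is any finite complex of embedded lattice polytopes with a standard system.

\subsection{}\label{mixed}
Let $h$ be a convex PL function on a polytope $P$, and let $\Delta$ be another polytope in the same vector space. For a linear form $\xi$, let $P_h(\xi)$ be the subset of $P$ on which $\xi-h$ is maximal, and let $\Delta(\xi)$ be the face of $\Delta$ on which $\xi$ is maximal. We call $P_h(\xi)$ a \emph{cell} of $h$, and we call
\[
(F,E)=(P_h(\xi),\Delta(\xi))
\]
the \emph{mixed cell} of $(h,\Delta)$ with slope $\xi$. The sums $F+E$ form a polyhedral subdivision of $P+\Delta$; see \cite{HRS} for these subdivisions and their relation to Cayley polytopes. A mixed cell is \emph{maximal} if $\dim(F+E)=\dim(P+\Delta)$.

We say that a pair $(F,E)$ is \emph{split} if $\Lambda_F\cap\Lambda_E=0$ and $\Lambda_F\oplus\Lambda_E$ is saturated in the ambient lattice. If $(F,E)$ is split, then so is $(F',E')$ for any polytopes $F'\subset F$ and $E'\subset E$, because $\Lambda_{F'}\oplus\Lambda_{E'}$ is a direct summand of $\Lambda_F\oplus\Lambda_E$.

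\begin{theorem}\label{split theorem}
There exist an integer $c\geqslant1$ and a continuous PL function $h$ on $cB$ satisfying the following conditions for every $\tau\in\cP$:
\begin{enumerate}[\rm (i)]
\item $h$ is convex on $c\tau$, and its cells form a unimodular triangulation of $c\tau$.
\item Every mixed cell of $(h|_{c\tau},\Delta_\tau)$ is split.
\end{enumerate}
\end{theorem}

The existence of $c$ and $h$ satisfying (i) alone, for any finite complex of lattice polytopes, is the theorem of Knudsen, Mumford and Waterman (\cite{KKMS}, Chapter III, Theorem 4.1). We first achieve (ii), and apply their theorem at the end. We repeatedly use the following standard fact on regular refinements (cf.\ \cite{DRS}, \S2.3).

\begin{lemma}\label{refine}
Let $h$ be a convex PL function on $P$, and let $g$ be a continuous PL function on $P$ that is convex on each cell of $h$. For sufficiently small $\varepsilon>0$, the function $h+\varepsilon g$ is convex. The mixed cells of $(h+\varepsilon g,\Delta)$ are exactly the mixed cells of the pairs $(g|_F,E)$, where $(F,E)$ runs over the mixed cells of $(h,\Delta)$.
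\end{lemma}

\begin{proof}
Convexity can be checked across walls of codimension one. It holds inside a cell of $h$, and across a wall of $h$ the bend of $h$ dominates that of $\varepsilon g$. Let $(F,E)$ be a maximal mixed cell of $(h,\Delta)$ with slope $\xi$, and let $(F',E')$ be a maximal mixed cell of $(g|_F,E)$ with slope $\eta$. Comparing values at finitely many vertices, we see that $(F',E')$ is the mixed cell of $(h+\varepsilon g,\Delta)$ with slope $\xi+\varepsilon\eta$ when $\varepsilon$ is small. The sums $F'+E'$ cover $P+\Delta$, so these are all the maximal mixed cells. The others are their faces.
\end{proof}

\subsection{}
For each cell $\tau$, choose a rational point $p_\tau$ in its relative interior. Fix a rational number $\kappa>0$ so small that
\[
A_\tau=p_\tau+\kappa\Delta_\tau
\]
lies in the relative interior of $\tau$ for every $\tau$. We write $A_\tau^\omega=p_\tau+\kappa\Delta_\tau^\omega$. A \emph{flag} is a non-empty chain $\varphi=(\tau_0\subsetneq\dots\subsetneq\tau_k)$ of cells of $\cP$. We associate with it the polytopes
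\[
C_\varphi=\conv\bigl(A_{\tau_0}^{\tau_0}\cup A_{\tau_1}^{\tau_0}\cup\dots\cup A_{\tau_k}^{\tau_0}\bigr)\subset\tau_k,
\qquad E_\varphi=\Delta_{\tau_k}^{\tau_0}.
\]
If all the $\Delta_\tau$ are points, the $C_\varphi$ are the simplices of a barycentric subdivision.

\begin{proposition}\label{thick}
There is a continuous PL function $h_0$ on $B$, convex on each $\tau\in\cP$, with the following properties:
\begin{enumerate}[\rm (i)]
\item For every flag $\varphi$ of faces of $\tau$, the pair $(C_\varphi,\Delta_\tau^{\tau_0})$ is a mixed cell of $(h_0|_\tau,\Delta_\tau)$.
\item Every maximal mixed cell of $(h_0|_\tau,\Delta_\tau)$ is $(C_\varphi,E_\varphi)$ for a flag $\varphi$ ending with $\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
We put $h_0=0$ at the vertices and proceed by induction on dimension. Assume that $h_0$ has been defined on $\partial\tau$.

Let $\beta$ be the largest convex function on $\tau$ that is at most $0$ on $\tau$ and at most $-1$ on $A_\tau$. For a proper face $\omega$, put $T_\omega=\conv(\omega\cup A_\tau^\omega)$. The slope $0$ gives the mixed cell $(A_\tau,\Delta_\tau)$ of $(\beta,\Delta_\tau)$. A non-zero slope that is maximal on $\tau$ exactly along $\omega$ gives one of
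\[
(A_\tau^\omega,\Delta_\tau^\omega),\quad(T_\omega,\Delta_\tau^\omega),\quad(\omega,\Delta_\tau^\omega),
\]
and all three occur as the slope is rescaled. Since $\Delta_\tau^\omega$ is parallel to $\omega$, a maximal mixed cell is either $(A_\tau,\Delta_\tau)$ or $(T_\omega,\Delta_\tau^\omega)$ for a facet $\omega$.

Define $g$ to be $0$ on $A_\tau$. On $T_\omega$, define it to be the largest convex function that is at most $h_0$ on $\omega$ and at most $0$ on $A_\tau^\omega$. These definitions agree on common faces, and $g=h_0$ on $\partial\tau$. We set $h_0=M\beta+g$ on $\tau$, with $M$ so large that Lemma \ref{refine} applies. This extends $h_0$, since $\beta$ vanishes on $\partial\tau$.

The pair $(A_\tau,\Delta_\tau)$ remains a mixed cell, and it accounts for the flag $(\tau)$. Let $\omega$ be a facet, let $\xi$ be a linear form on $\Lambda_\omega\otimes\RR$, and put $F=\omega_{h_0}(\xi)$ and $E=\Delta_\tau^\omega(\xi)$. As the extension of $\xi$ to $\Lambda_\tau\otimes\RR$ varies, we obtain exactly the following mixed cells of $(g|_{T_\omega},\Delta_\tau^\omega)$:
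\begin{equation}\label{three}
(F,E),\quad\bigl(\conv(F\cup(p_\tau+\kappa E)),E\bigr),\quad(p_\tau+\kappa E,E).
\end{equation}
Suppose that $(F,\Delta_\omega(\xi))=(C_\psi,\Delta_\omega^{\tau_0})$ for a flag $\psi$ in $\omega$ starting with $\tau_0$. Then $E=\Delta_\tau^{\tau_0}$ by (S3), so the first two pairs in \eqref{three} are $(C_\psi,\Delta_\tau^{\tau_0})$ and $(C_{\psi\cup\{\tau\}},\Delta_\tau^{\tau_0})$. By induction every flag $\psi$ in $\omega$ occurs in this way, which proves (i).

Only the second pair in \eqref{three} can be maximal, and then $\dim(F+E)=\dim\omega$. As $E$ is a Minkowski summand of $\Delta_\omega(\xi)$, the pair $(F,\Delta_\omega(\xi))$ is then maximal for $\omega$. By induction it has the form just considered, which proves (ii).
\end{proof}

\subsection{}\label{cells}
In particular, the $C_\varphi$ are cells of the subdivision of $B$ defined by $h_0$, and they cover $B$. We record three properties of these cells.

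(a) The polytopes $A_{\tau_i}^{\tau_0}$ are parallel to $\tau_0$, and $A_{\tau_i}$ does not meet the affine span of $\tau_{i-1}$. Hence their images modulo $\Lambda_{\tau_0}\otimes\RR$ are $k+1$ affinely independent points. Let $\lambda_0,\dots,\lambda_k$ be the affine functions on $C_\varphi$ obtained from the barycentric coordinates. The face $\{\lambda_i=0\}$ of $C_\varphi$ is contained in $C_{\varphi\setminus\{\tau_i\}}$, and hence is a face of the latter. Put
\[
C_\varphi^\circ=\{y\in C_\varphi\mid\lambda_i(y)>0\text{ for all }i\}.
\]
For $y\in C_\varphi^\circ$, the smallest cell containing $y$ has a vertex in $A_\tau$ exactly when $\tau\in\varphi$. So the sets $C_\varphi^\circ$ form a partition of $B$, and $C_\varphi\subset\bigcup_{\psi\subset\varphi}C_\psi^\circ$.

(b) Up to translation, $\Delta_{\tau_i}^{\tau_0}$ is the product of a set of factors of $\Delta_{\tau_0}$, and this set decreases as $i$ increases. Thus $E_\varphi$ is a factor of each of these polytopes. Together with (a), this gives
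\[
C_\varphi=Q_\varphi+\kappa E_\varphi,\qquad\Lambda_{Q_\varphi}\cap\Lambda_{E_\varphi}=0,
\]
for a polytope $Q_\varphi$. So $C_\varphi$ is affinely isomorphic to $Q_\varphi\times E_\varphi$, although not necessarily compatibly with the lattices. A function on $C_\varphi$ will be called \emph{invariant} if it is pulled back from $Q_\varphi$. The $\lambda_i$ are invariant.

(c) If $\varphi\subset\psi$, then $E_\psi$ is a translate of a face of $E_\varphi$. Indeed, lowering $\tau_0$ replaces $E_\varphi$ by a face, and raising $\tau_k$ omits some factors.

\subsection{}\label{elementary}
Let $a_0,\dots,a_d$ be the vertices of a factor of $E_\varphi$, where $d\geqslant1$. We denote by $x_j$ the linear part of the $j$-th barycentric coordinate of this factor. It is an integral linear form on $\Lambda_{E_\varphi}$ that vanishes on the other factors. We call these forms the \emph{coordinates} of $E_\varphi$. A coordinate restricts on a face to a coordinate or to zero, and every coordinate of a face arises in this way.

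For a coordinate $x$, the \emph{side} $S_{\varphi,x}$ is the facet of $C_\varphi\cong Q_\varphi\times E_\varphi$ on which the corresponding barycentric coordinate vanishes. If $e$ is any edge vector of $E_\varphi$ with $x(e)=1$, then for $y\in C_\varphi$ we have
\begin{equation}\label{side}
y\notin S_{\varphi,x}\iff y-\delta e\in C_\varphi\text{ for small }\delta>0.
\end{equation}

Let $x$ be a coordinate of $E_\varphi$. A function \emph{of type $x$} on $C_\varphi$ is a function given in the form $H=\max(H^0,H^1)$, where
\begin{enumerate}[\rm (E1)]
\item $H^0$ and $H^1$ are maxima of finitely many affine functions whose linear parts are integral on $\Lambda_{C_\varphi}$,
\item these linear parts restrict on $\Lambda_{E_\varphi}$ to $0$ for $H^0$, and to $x$ for $H^1$,
\item $H^1<H^0$ on $S_{\varphi,x}$.
\end{enumerate}
The constant terms may be any rational numbers, and we allow $H^1=-\infty$. A function \emph{of type $0$} is a function $H=H^0$ as in (E1) and (E2). An \emph{elementary function} is a continuous function on $B$ together with a type and such an expression on each $C_\varphi$.

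\begin{lemma}\label{bump}
Let $\chi$ be a flag, $x'$ a coordinate of $E_\chi$, and $y\in C_\chi\setminus S_{\chi,x'}$. Then there is an elementary function $H$ that has type $x'$ on $C_\chi$ and satisfies $H^1(y)>H^0(y)$ there.
\end{lemma}

\begin{proof}
Let $\varphi\subset\chi$ be the flag with $y\in C_\varphi^\circ$. Take a coordinate $x$ of $E_\varphi$ that restricts to $x'$, and an edge vector $e$ of $E_\chi$ with $x'(e)=1$. For small $\delta>0$, the point $y-\delta e$ lies in $C_\chi$ and has the same values of the $\lambda_i$ as $y$. Hence it lies in $C_\varphi$, and $y\notin S_{\varphi,x}$ by \eqref{side}.

\smallskip\noindent\emph{Step 1: definition on $C_\varphi$.}
Let $u$ be an affine function on $C_\varphi$ whose linear part is an integral extension of $x$. Let $u_0$ be the invariant affine function that agrees with $u$ on $S_{\varphi,x}$. Then $u_0(y)<u(y)$, and we choose $\gamma$ strictly between these values. Take invariant affine functions $l_1,\dots,l_r$ with integral linear parts that form a coordinate system on $Q_\varphi$. For a large integer $N$, the function
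\[
b=\gamma+N\sum_{j=1}^r|l_j-l_j(y)|
\]
satisfies $b>u_0$ on $C_\varphi$ and $b(y)<u(y)$. These inequalities persist when we replace $\gamma$ and the $l_j(y)$ by nearby rational numbers, and we do so. Take an integer $L$ with $b,u<L$ on $C_\varphi$, and put
\[
H^0=\max(b-L,\,-M\lambda_0,\dots,-M\lambda_k),\qquad H^1=u-L.
\]
If $M$ is sufficiently large and divisible, then $H=\max(H^0,H^1)$ has type $x$ and $H^1(y)>H^0(y)$. Moreover, $H=0$ on $C_\varphi\setminus C_\varphi^\circ$. We may therefore set $H=0$ on $C_\psi$ for every flag $\psi$ that does not contain $\varphi$.

\smallskip\noindent\emph{Step 2: extension.}
For $\psi\supsetneq\varphi$, let $x_\psi$ be the restriction of $x$ to $\Lambda_{E_\psi}$. We extend $H$ to a function of type $x_\psi$ on $C_\psi$, by induction on the length of $\psi$. By \S\ref{cells} (a), the part of $C_\psi$ on which $H$ is already defined is the union $G$ of the faces $G_i=\{\lambda_i=0\}$.

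Each $G_i$ is a face of $C_{\psi'}$ for a shorter flag $\psi'$, and $E_\psi$ is parallel to $G_i$. Hence $H|_{G_i}$ is a maximum of finitely many affine functions with integral linear parts that restrict to $0$ or to $x_\psi$ on $\Lambda_{E_\psi}$. We say that such a function is of the \emph{first kind} if this restriction is zero, and of the \emph{second kind} otherwise. If the second kind occurs, then $\psi'\supset\varphi$, and \eqref{side} shows that
\[
G_i\cap S_{\psi,x_\psi}=G_i\cap S_{\psi',x_{\psi'}}.
\]
By (E3), the functions of the second kind are strictly smaller than $H$ on this set.

Since $\Lambda_{G_i}$ is saturated in $\Lambda_{C_\psi}$, each of these affine functions extends to an affine function $\ell$ on $C_\psi$ with integral linear part. The function $H-\ell$ is PL on $G$ and is non-negative where $\lambda_i=0$. Checking at the vertices of a subdivision of $G$ on which it is linear, we find that
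\[
\ell-M\lambda_i\leqslant H\quad\text{on }G
\]
for large $M$. We always take $M$ so divisible that $M\lambda_i$ has integral linear part.

We first make these choices for the functions of the first kind on all the $G_i$, and let $H^0$ be the maximum of the resulting functions $\ell-M\lambda_i$. If $\ell$ is of the second kind, then $\ell<H^0$ on $S_{\psi,x_\psi}\cap\{\lambda_i=0\}$. By compactness, we can take $M$ so large that also $\ell-M\lambda_i<H^0$ on all of $S_{\psi,x_\psi}$. Let $H^1$ be the maximum of the functions obtained in this way. Then $\max(H^0,H^1)$ has type $x_\psi$ and agrees with $H$ on $G$. This completes the induction.

\smallskip\noindent\emph{Step 3: the inequality on $C_\chi$.}
By Step 1, $H(y-\delta e)=H(y)-\delta$ for small $\delta>0$. As the function $H^0$ on $C_\chi$ is invariant, we get
\[
H^0(y)=H^0(y-\delta e)\leqslant H(y-\delta e)<H(y).
\]
Hence $H^1(y)>H^0(y)$ on $C_\chi$.
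\end{proof}

\begin{proposition}\label{flat}
There is a continuous PL function $g$ on $B$ such that, for every flag $\varphi$, the restriction $g|_{C_\varphi}$ is convex and every mixed cell of $(g|_{C_\varphi},E_\varphi)$ is split.
\end{proposition}

\begin{proof}
The sides belonging to one factor of $E_\varphi$ have no common point, and the condition $H^1>H^0$ is open in $C_\varphi$. By Lemma \ref{bump} and compactness, there are elementary functions $H_1,\dots,H_q$ with the following property. For each flag $\varphi$, each factor of $E_\varphi$ and each $y\in C_\varphi$, some $H_\alpha$ has a coordinate of that factor as its type on $C_\varphi$ and satisfies $H_\alpha^1(y)>H_\alpha^0(y)$. We put
\[
g=\sum_{\alpha=1}^q2^\alpha H_\alpha.
\]
This function is convex on each $C_\varphi$.

Let $(F,E)$ be a mixed cell of $(g|_{C_\varphi},E_\varphi)$ with slope $\xi$, and let $y$ be a point in the relative interior of $F$. Fix a factor of $E_\varphi$, with vertices $a_0,\dots,a_d$ and coordinates $x_0,\dots,x_d$. The corresponding factor of $E$ is $\conv\{a_j\mid j\in J\}$, where $J$ is the set of $j$ for which $\xi(a_j)$ is maximal. Summing over those $\alpha$ for which $H_\alpha$ has type $x_j$ on $C_\varphi$, we define
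\[
s_j^-=\sum_{H_\alpha^1(y)>H_\alpha^0(y)}2^\alpha,\qquad
s_j^+=\sum_{H_\alpha^1(y)\geqslant H_\alpha^0(y)}2^\alpha.
\]
We claim that
\begin{equation}\label{slopes}
s_j^+\geqslant s_k^-\qquad(j\in J,\ 0\leqslant k\leqslant d).
\end{equation}
This is clear if $j=k$. If $y\in S_{\varphi,x_k}$, then $s_k^-=0$ by (E3). In the remaining case we can move from $y$ in the direction $a_j-a_k$ within $C_\varphi$, and the one-sided derivative of $g$ in this direction is $s_j^+-s_k^-$. Since $y$ maximizes $\xi-g$, we obtain $s_j^+-s_k^-\geqslant\xi(a_j-a_k)\geqslant0$. This proves \eqref{slopes}.

By the choice of the $H_\alpha$, the number $s=\max_ks_k^-$ is positive. The $s_k^-$ are sums of pairwise disjoint sets of powers of $2$, so exactly one of them equals $s$. By \eqref{slopes}, we can therefore choose $j_0\in J$ such that $s_j^+>s_j^-$ for all $j\in J\setminus\{j_0\}$.

For each such $j$ there is an $H_\alpha$ of type $x_j$ with $H_\alpha^0(y)=H_\alpha^1(y)$. Let $\ell^0$ and $\ell^1$ be affine functions in the expressions of $H_\alpha^0$ and $H_\alpha^1$ that attain this value at $y$. As $g$ is affine on $F$ and all its summands are convex, $H_\alpha$ is affine on $F$. The functions $\ell^0$ and $\ell^1$ are at most $H_\alpha$, with equality at a relative interior point of $F$, so both equal $H_\alpha$ on $F$. Thus the linear part $u_j$ of $\ell^1-\ell^0$ is an integral form on $\Lambda_{C_\varphi}$ that vanishes on $\Lambda_F$ and restricts to $x_j$ on $\Lambda_{E_\varphi}$.

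We do this for all the factors. The vectors $a_j-a_{j_0}$ obtained in this way form a basis of $\Lambda_E$, and the $u_j$ restrict to the dual basis. Hence
\[
\Lambda_{C_\varphi}=\Bigl(\bigcap\ker u_j\Bigr)\oplus\Lambda_E.
\]
Since $\Lambda_F$ is a saturated sublattice of the first summand, $(F,E)$ is split.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split theorem}]
Let $h_1=h_0+\varepsilon g$ with $\varepsilon>0$ small. By Lemma \ref{refine} and Propositions \ref{thick} and \ref{flat}, $h_1$ is convex on each $\tau$ and the maximal mixed cells of $(h_1|_\tau,\Delta_\tau)$ are split. Hence all its mixed cells are split.

For a positive integer $c$, the function $y\mapsto c\,h_1(y/c)$ on $cB$ has the mixed cells $(cF,E)$, which are again split. After such a dilation, the cells of $h_1$ form a complex of lattice polytopes. We apply the theorem of Knudsen, Mumford and Waterman to this complex. After a further dilation, we obtain a continuous PL function $g'$ that is convex on each cell of $h_1$ and subdivides it into unimodular simplices. Put $h=h_1+\varepsilon'g'$ with $\varepsilon'>0$ small. Lemma \ref{refine} gives (i). It also shows that every mixed cell $(F',E')$ of $h$ satisfies $F'\subset F$ and $E'\subset E$ for a mixed cell $(F,E)$ of $h_1$. This gives (ii).
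\end{proof}

\section{Kulikov model}

\begin{theorem}\label{main}
Let $X$ be a toric degeneration with standard local models. Then there exist an integer $c\geqslant1$, a unimodular triangulation $\cT$ of $cB$ refining $c\cP$, and a projective birational morphism $\mu:X'\to X^{(c)}$ satisfying the following conditions:
\begin{enumerate}[\rm (i)]
\item $\mu$ is an isomorphism over the generic fiber. Over the log smooth locus, it is the toroidal modification defined by $\cT$.
\item $X'$ is regular, and its central fiber is a reduced simple normal crossing divisor with dual complex $\cT$.
\item $\mu$ is crepant, that is, $K_{X'}=\mu^*K_{X^{(c)}}$.
\end{enumerate}
\end{theorem}

The toric structures of different local models need not agree on overlaps. We therefore define $\mu$ by an ideal that does not depend on them, and use the local models only to compute it.

\subsection{}
Take $c$ and $h$ as in Theorem \ref{split theorem}, and let $\cT$ be the triangulation defined by $h$. The base change $t=s^c$ transforms $Y_{\tau,I}$ into the local model built from $c\tau$ and the \emph{same} simplices $\Delta_{\tau,i}$. So we may replace $X$ by $X^{(c)}$ and assume $c=1$. After multiplying $h$ by a positive integer and adding a constant, we may also assume that $h\leqslant0$ and that $h$ takes integral values at lattice points.

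Let $\iota:U\to X$ be the inclusion of the log smooth locus. It contains the generic fiber and the generic points of all strata. We define an ideal $\cI_U\subset\cO_U$ that is trivial on the generic fiber, and at a point of $U\cap X_\tau^\circ$ is given by
\begin{equation}\label{ideal}
\sum_m\cO(-D(m)).
\end{equation}
Here $m$ runs over the integral affine functions on $\tau$ with $m+h\geqslant0$. Such a function on a face $\omega$ extends to one on $\tau$, since we may add to any integral extension a large multiple of a non-negative function vanishing exactly on $\omega$. Hence the stalks \eqref{ideal} form a coherent ideal, which is monomial in every toric chart. In particular, the associated points of $\cO_U/\cI_U$ are generic points of strata.

Let $\cI$ be the kernel of $\cO_X\to\iota_*(\cO_U/\cI_U)$. It is a coherent ideal containing a power of $t$, and $\cO_X/\cI$ has the same associated points as $\cO_U/\cI_U$. We define $\mu:X'\to X$ to be the normalized blowing-up of $\cI$. It is projective and satisfies (i).

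\subsection{}
We compute $\cI$ on a local model $Y=Y_{\tau,I}$. A monomial of $Y$ is a pair $(m,b)$, where $m$ is an integral affine function on $\tau$, with linear part $\bar m$, and $b=(b_i)\in\ZZ^I$. Consider the polyhedron
\[
\Pi=\{(m,b)\mid m+h\geqslant0\text{ on }\tau,\quad\bar m+b_i\geqslant0\text{ on }\Delta_{\tau,i}\ (i\in I)\}.
\]
It is contained in the dual cone $K_{\tau,I}^\vee$, which is also its recession cone. Let $\cJ\subset\cO_Y$ be the ideal generated by the monomials in $\Pi$. We claim that $\cI=\cJ$ on the common \'etale neighborhood of \S\ref{models}.

The ideal $\cJ$ is the intersection, over the lattice points $v\in\tau$, of the valuation ideals defined by $m(v)\geqslant-h(v)$. If $v$ lies in the relative interior of a face $\omega$, the center of this valuation is the intersection of the $Y_w$ over the vertices $w$ of $\omega$. So the associated points of $\cO_Y/\cJ$, like those of $\cO_X/\cI$, are generic points of strata. All of them lie in the affine open subset $Y^\circ\subset Y$ defined by the face of $K_{\tau,I}$ spanned by $\tau\times\{e_0\}$. This open subset is log smooth over $R$. The monomials $(0,b)$ are units on it, so $\cJ$ is given there by \eqref{ideal}. Thus the two ideals agree at all associated points of both quotients, which proves the claim.

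\subsection{}
It follows that $\mu$ is \'etale locally the toric morphism given by the normal fan of $\Pi$. Put $\xi=-\bar m$. The function $m+h$ is minimal exactly on $\tau_h(\xi)$, and $\bar m+b_i$ is minimal exactly on $\Delta_{\tau,i}(\xi)$. Hence a maximal cone of this fan is generated by
\begin{equation}\label{cone}
F\times\{e_0\}\quad\text{and}\quad E_i\times\{e_i\}\quad(i\in I),
\end{equation}
where $F=\tau_h(\xi)$ and $E_i=\Delta_{\tau,i}(\xi)$ for some $\xi$, and where $F+\sum_{i\in I}E_i$ has the dimension of $\tau$.

The polytope $E=\sum_{i\in I}E_i$ is a translate of a face of $\Delta_\tau(\xi)$. So $(F,E)$ is split, and therefore
\[
\Lambda_\tau=\Lambda_F\oplus\bigoplus_{i\in I}\Lambda_{E_i}.
\]
Since $F$ and the $E_i$ are unimodular simplices, the vertices of the polytopes \eqref{cone} form a basis of the lattice. The corresponding toric chart is an affine space, on which $t$ is the product of the coordinates belonging to the vertices of $F$. Thus $X'$ is regular and $X'_0$ is a reduced normal crossing divisor.

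In these charts the generic point of every stratum of $X'_0$ lies over $Y^\circ$. So the strata and their incidences can be read off over $U$, where by (i) they correspond to the simplices of $\cT$. The vertices of $F$ are distinct vertices of $\cT$, so the local branches of $X'_0$ belong to distinct components. This proves (ii).

Finally, the primitive generators of all rays of $K_{\tau,I}$ and of its subdivision lie on the hyperplane $e_0^*+\sum_{i\in I}e_i^*=1$. Hence $\mu$ is crepant. This proves (iii) and completes the proof of Theorem \ref{main}.

\begin{corollary}\label{simple}
Let $X$ be a toric degeneration whose dual intersection complex is simple. Assume that the generic fiber is smooth, or that the relative dimension is at most three. Then the conclusion of Theorem \ref{main} holds. In particular, $X$ has a Kulikov model after a finite base change. This model is projective if $X$ is projective, and its canonical bundle is trivial if that of $X$ is trivial.
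\end{corollary}

\begin{proof}
Combine Proposition \ref{local} and Theorem \ref{main}, and recall from \S\ref{setting} that $K_X$ is trivial on every component of $X_0$.
\end{proof}

\section{A degeneration without a semistable crepant resolution}

The definition of a toric degeneration prescribes no local models at the log singularities. The following example shows that some hypothesis is needed there. It has the same dual intersection complex as the family in Remark \ref{quintic}, to which Theorem \ref{main} applies.

\begin{proposition}\label{example}
There is a projective toric degeneration $X$ of quintic threefolds with smooth generic fiber such that no $X^{(c)}$ admits a proper birational crepant morphism from a semistable family.
\end{proposition}

\subsection{}
Let $P=[0:0:1:1:1]\in\mathbb P^4$. Let $f$ be general among the quintic forms whose restriction to the plane $x_0=x_1=0$ defines a curve singular at $P$. The only base point of this linear system is $P$. By Bertini's theorem, the hypersurface $f=0$ is transversal to all torus orbits away from $P$. The singularity of the plane curve at $P$ is a node. For a general quintic form $g$, put
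\[
X=\{x_0x_1x_2x_3x_4+tf+t^2g=0\}\subset\mathbb P^4_R.
\]
This is a toric degeneration, log smooth outside the intersection of $\{f=0\}$ with the singular locus of $X_0$. Away from $P$ it has the local equations of Remark \ref{quintic}.

Near $P$, we divide by $x_2x_3x_4$ and write the equation as $xy+tf+t^2g=0$ in local coordinates $x,y,z,w$. The Morse lemma with parameters, applied to $x$ and $y$, brings it to the form $xy+tG(z,w,t)=0$, where
\[
G=f(0,0,z,w)+t\,(g-f_xf_y)(0,0,z,w)+O(t^2).
\]
The coefficient of $t$ is a unit because $g$ is general. We apply the Morse lemma to $z$ and $w$, and absorb units into the coordinates. The formal equation of $X$ at $P$ becomes
\[
xy=t(zw+t).
\]
All these local equations have smooth generic fibers, so the generic fiber of $X$ is smooth.

\subsection{}
We use Batyrev's stringy Euler number \cite{Ba} as an obstruction. Let $\pi$ be a log resolution of a Gorenstein canonical singularity $(V,P)$, with exceptional divisors $E_j$ of discrepancies $d_j$, and let $E_J^\circ$ be the associated open strata. The number
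\[
e_{st}(V;P)=\sum_Je\bigl(E_J^\circ\cap\pi^{-1}(P)\bigr)\prod_{j\in J}\frac1{d_j+1}
\]
does not depend on $\pi$. The usual proof of this fact by weak factorization applies also to complete local rings over $\CC$, by \cite{AT}. If a crepant resolution exists, then $e_{st}(V;P)$ is the Euler number of its fiber over $P$, and so is an integer.

\begin{proof}[Proof of Proposition \ref{example}]
Suppose that $X^{(c)}$ has a semistable crepant resolution. We dilate its dual complex by $2$ and apply the theorem of Knudsen, Mumford and Waterman. The resulting toroidal modification of a base change is again semistable and crepant. So we may assume that $c=2m$ is even. It is then enough to show that $e_{st}(V;0)$ is not an integer for
\[
V=\{xy=s^c(zw+s^c)\}.
\]

For $a\geqslant1$, the blowing-up of the ideal $(x,s)$ on $\{xy=s^a(zw+s^c)\}$ is crepant. One of its two charts is smooth, and the other is $\{xy=s^{a-1}(zw+s^c)\}$. After $c$ such steps, the fiber over the origin is a chain of rational curves. It contains exactly one singular point of the total space, namely the origin of
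\[
W=\{xy-zw=s^{2m}\}.
\]
Hence $e_{st}(V;0)-e_{st}(W;0)$ is an integer.

The fourfold $W$ is resolved by blowing up the singular point $m$ times. The exceptional divisors $E_1,\dots,E_m$ form a chain, and $E_j$ has discrepancy $2j$. The divisor $E_m$ is a smooth quadric threefold, and the others are cones over $\mathbb P^1\times\mathbb P^1$ blown up at the vertex. Consecutive divisors meet along $\mathbb P^1\times\mathbb P^1$. The open part of $E_1$ has Euler number $4$, and the open parts of the other divisors have Euler number $0$. Therefore
\[
e_{st}(W;0)=\frac43+\sum_{j=1}^{m-1}\frac4{(2j+1)(2j+3)}=2-\frac2{2m+1},
\]
which is not an integer.
\end{proof}

\begin{thebibliography}{KKMS}

\bibitem[AT]{AT} D. Abramovich and M. Temkin, \emph{Functorial factorization of birational maps for qe schemes in characteristic 0}, Algebra Number Theory \textbf{13} (2019), 379--424.

\bibitem[A]{A} M. Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES \textbf{36} (1969), 23--58.

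\bibitem[BH]{BH} S. Bai and S. Haney, \emph{On intrinsic homological mirror symmetry for toric degenerations}, arXiv:2609.21720.

\bibitem[Ba]{Ba} V. V. Batyrev, \emph{Stringy Hodge numbers of varieties with Gorenstein canonical singularities}, Integrable systems and algebraic geometry (Kobe/Kyoto, 1997), World Scientific, 1998, 1--32.

\bibitem[DRS]{DRS} J. A. De Loera, J. Rambau, and F. Santos, \emph{Triangulations}, Algorithms and Computation in Mathematics \textbf{25}, Springer, 2010.

\bibitem[Go]{Go} E. Goncharov, \emph{Mirrors to toric degenerations via intrinsic mirror symmetry}, arXiv:2608.07381.

\bibitem[G]{G} M. Gross, \emph{Toric degenerations and Batyrev--Borisov duality}, Math. Ann. \textbf{333} (2005), 645--688.

\bibitem[GS1]{GS1} M. Gross and B. Siebert, \emph{Mirror symmetry via logarithmic degeneration data I}, J. Differential Geom. \textbf{72} (2006), 169--338.

\bibitem[GS2]{GS2} M. Gross and B. Siebert, \emph{Mirror symmetry via logarithmic degeneration data II}, J. Algebraic Geom. \textbf{19} (2010), 679--780.

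\bibitem[GS3]{GS3} M. Gross and B. Siebert, \emph{From real affine geometry to complex geometry}, Ann. of Math. \textbf{174} (2011), 1301--1428.

\bibitem[GS4]{GS4} M. Gross and B. Siebert, \emph{The canonical wall structure and intrinsic mirror symmetry}, Invent. Math. \textbf{229} (2022), 1101--1202.

\bibitem[HRS]{HRS} B. Huber, J. Rambau, and F. Santos, \emph{The Cayley trick, lifting subdivisions and the Bohne--Dress theorem on zonotopal tilings}, J. Eur. Math. Soc. \textbf{2} (2000), 179--198.

\bibitem[KKMS]{KKMS} G. Kempf, F. Knudsen, D. Mumford, and B. Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. \textbf{339}, Springer, 1973.

\bibitem[Ku]{Ku} V. S. Kulikov, \emph{Degenerations of K3 surfaces and Enriques surfaces}, Math. USSR Izv. \textbf{11} (1977), 957--989.

\bibitem[NX]{NX} J. Nicaise and C. Xu, \emph{The essential skeleton of a degeneration of algebraic varieties}, Amer. J. Math. \textbf{138} (2016), 1645--1667.

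\bibitem[PP]{PP} U. Persson and H. Pinkham, \emph{Degeneration of surfaces with trivial canonical bundle}, Ann. of Math. \textbf{113} (1981), 45--66.

\bibitem[Y]{Y} Y. Yamamoto, \emph{Non-archimedean SYZ fibrations via tropical contractions}, arXiv:2404.04972.

\end{thebibliography}

\end{document}
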